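\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Rational points very near self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\nu$-well approximable numbers have Hausdorff dimension $2/(\nu+1)$. We show that, as $\nu\to\infty$, at least half of this dimension is lost on every missing digits set, however thick: the intersection has dimension at most $(1+O(1/\log\nu))/(\nu+1)$. The same holds on every Lebesgue null self-similar set of Pisot type. The bound allows arbitrary inhomogeneous shifts depending on the denominator, and in that generality the constant $1$ is optimal for each of these sets. It follows that the conjecture of Bugeaud and Durand is asymptotically correct at large exponents up to the factor $1/\Haus K$. We also exhibit missing digits sets on the line for which the conjectured formula holds up to a factor $1\pm\epsilon$ at all exponents simultaneously, on both sides of its phase transition. The conjecture itself is not proved. The main tool is a majorant of the set which has a very small integral and nevertheless a small Fourier $l^1$-norm.
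\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
\subsection{Mahler's question at large exponents}
In 1984, Mahler \cite{Mahler} asked how well the irrational points of Cantor's set can be approximated by rationals. We study this question when the required quality of approximation is high. We begin with the objects involved.

\begin{defn*}
Let $\nu\geq 1$ and let $\gamma=(\gamma_q)_{q\geq1}$ be a sequence of real numbers. Put
\[
W_\nu(\gamma)=\{x\in\R:\|qx-\gamma_q\|\leq q^{-\nu}\text{ for infinitely many }q\geq 1\},
\]
where $\|\cdot\|$ is the distance to $\Z$. If all $\gamma_q$ vanish, we write $W_\nu$.
\end{defn*}

\begin{defn*}
Let $p\geq3$ be an integer and let $D\subset\{0,\dots,p-1\}$ satisfy $2\leq\#D<p$. The missing digits set with base $p$ and digits $D$ is
\[
K_{p,D}=\Big\{\sum_{j\geq1}a_jp^{-j}:a_j\in D\Big\}.
\]
Its Hausdorff dimension is $s=\log\#D/\log p$.
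\end{defn*}

By the theorem of Jarn\'ik and Besicovitch, $\Haus W_\nu=2/(\nu+1)$. The expected analogue on Cantor sets is the following. It was made for the middle-third Cantor set in \cite{BD} and is stated in this generality in \cite{Yu}.

\begin{conj*}[Bugeaud and Durand]
Let $K$ be a missing digits set of dimension $s$. For all $\nu\geq1$, the dimension of $K\cap W_\nu$ equals
\[
B_s(\nu)=\max\left\{\frac{2}{\nu+1}+s-1,\ \frac{s}{\nu+1}\right\}.
\]
\end{conj*}

The formula has a phase transition at $\nu=1/(1-s)$. Below this value, it says that rationals fall near $K$ as often as random points do. Above it, the rationals with a short periodic expansion in base $p$ take over. The results closest to ours are as follows.

\begin{thm*}[Known results]
Let $K$ be a missing digits set of dimension $s$.
\begin{itemize}
\item[(1)] Levesley, Salp, Velani \cite{LSV} (lower bound) and Pollington, Velani \cite{PV} (upper bound): for all $\nu\geq 1$,
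\[
s\leq(\nu+1)\Haus K\cap W_\nu\leq 2s.
\]
\item[(2)] Yu \cite{Yu}, see also Chow, Varj\'u, Yu \cite{CVY}: the conjecture holds for $\nu$ close to $1$ if the natural measure on $K$ has large enough Fourier $l^1$-dimension.
\item[(3)] Chen \cite{Chen} (upper bound) and He, Liao \cite{HL1,HL2} (lower bound): the conjecture holds for $\nu$ close to $1$ for every $K$.
\end{itemize}
\end{thm*}

The results in (3) rest on the equidistribution theorem of B\'enard, He and Zhang \cite{BHZ}. Much less is known for large $\nu$. The counting estimates behind (2) and (3) lower the constant $2s$ in (1) by some amount depending on $K$. For the middle-third Cantor set this amount is not explicit. We know of no earlier upper bound whose constant continues to improve as $\nu\to\infty$.

\subsection{Statements of the main results}
We say that a self-similar set is \emph{of Pisot type} if it has more than one point and is an affine image of the attractor of finitely many maps
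\begin{equation}\label{PisotIFS}
x\mapsto\pm\theta^{-k_i}x+t_i,
\end{equation}
where $\theta$ is a Pisot number (integers $\geq2$ are allowed), the $k_i$ are positive integers and $t_i\in\Q(\theta)$. No separation condition is imposed. Missing digits sets are of Pisot type. This class is familiar from the classification of self-similar sets of uniqueness, see \cite{Salem,VY}.

\begin{thmx}[Main]\label{Main}
Let $K$ be a self-similar set of Pisot type with Lebesgue measure zero.

(1) There is a number $C>0$ such that for all large enough $\nu$ and every sequence $\gamma$,
\[
\Haus K\cap W_\nu(\gamma)\leq\frac{1}{\nu+1}\left(1+\frac{C}{\log(\nu+1)}\right).
\]
For a missing digits set with base $p$, this holds for all $\nu\geq p$ with $C=2\log(2p)$.

(2) There is a sequence $\gamma$ such that $\Haus K\cap W_\nu(\gamma)\geq1/(\nu+1)$ for all large enough $\nu$. Consequently,
\[
\lim_{\nu\to\infty}(\nu+1)\sup_\gamma\Haus K\cap W_\nu(\gamma)=1.
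\]
\end{thmx}

The limit does not depend on $K$, not even on its dimension. Taking $\gamma=0$ gives the following.

\begin{corx}\label{Cor}
Let $K$ be a missing digits set of dimension $s$. Then, as $\nu\to\infty$,
\[
B_s(\nu)\leq\Haus K\cap W_\nu\leq\left(\frac1s+o(1)\right)B_s(\nu).
\]
\end{corx}

This improves the upper bound $2s/(\nu+1)$ whenever $s>1/2$. For the middle-third Cantor set, the constant $2s=1.26\ldots$ is replaced by $1$, and the conjectured value is $0.63\ldots$. For the set with base $10^7+1$ and one missing digit, which is the example treated in \cite{Yu}, we obtain the conjectured dimension with a relative error below $10^{-8}$ for all large enough $\nu$.

Our second theorem treats all exponents at once, for special digit sets.

\begin{thmx}\label{AllExp}
Let $0<\epsilon<1$ and $0<\eta\leq\epsilon/4$. Let $p$ be large enough in terms of $\epsilon$ and $\eta$. Let $K=K_{p,D}$ with $D=\{0,1,\dots,\lfloor p^{1-\eta}\rfloor-1\}$, and let $s=\Haus K$.

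(1) For $1\leq\nu\leq(1-\epsilon)/(1-s)$, we have $\Haus K\cap W_\nu=B_s(\nu)$.

(2) For every $\nu\geq1$, we have
\[
(1-\epsilon)B_s(\nu)\leq\Haus K\cap W_\nu\leq(1+\epsilon)B_s(\nu).
\]
\end{thmx}

For these sets, $(\nu+1)\Haus K\cap W_\nu$ decreases linearly from almost $2$ to almost $1$ and then stays almost constant. The change takes place where Bugeaud and Durand predicted, up to a relative error $\epsilon$.

\begin{rem*}
These results fall short of the conjecture. We do not determine $\Haus K\cap W_\nu$ exactly for any $\nu\geq1/(1-s)$. Section \ref{Comments} explains the obstruction.
\end{rem*}

\subsection{A lattice counting method}
For a compact set $K\subset\R$ and $r>0$, define
\begin{align*}
N_K(q,r)&=\max_{\gamma\in\R}\#\left\{a\in\Z:d\left(\frac{a+\gamma}{q},K\right)\leq r\right\},\\
S_K(Q,r)&=\sum_{Q\leq q<2Q}N_K(q,r).
\end{align*}
If $K$ is not empty, then $N_K(q,r)\geq1$, and so $S_K(Q,r)\gg Q$ however small $r$ is. We will show that this trivial lower bound is almost attained as soon as $r$ is a large fixed negative power of $Q$. The only property of $K$ that we need is the following.

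\begin{defn}\label{Gap}
A non-empty compact set $K\subset\R$ has a \emph{persistent gap} if there are a number $\theta>1$, a vector $\alpha\in\R^d$ with coordinates linearly independent over $\Q$, a non-empty open set $U\subset\T^d=\R^d/\Z^d$ and points $y_n\in\T^d$ such that
\[
\theta^nx\alpha+y_n\notin U\qquad\text{for all }x\in K\text{ and }n\geq0.
\]
\end{defn}

This is a variant of the $H^{(d)}$-sets of Rajchman and Piatetski-Shapiro, see \cite{Salem}.

\begin{thm}\label{Counting}
Suppose that $K$ has a persistent gap. There are numbers $C>0$ and $v_0>1$ such that for each $v>v_0$,
\[
S_K(Q,Q^{-v})\ll_v Q^{1+C/\log v}.
\]
For a missing digits set with base $p$, one can take $v_0=p$ and $C=2\log(2p)$.
\end{thm}

In particular, given $\epsilon>0$, there is a $v$ with the following property. For all but $O(Q^{1-\epsilon})$ integers $q\in[Q,2Q)$, every arithmetic progression with difference $1/q$ has at most $Q^{2\epsilon}$ points within $Q^{-v}$ of $K$.

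We follow Yu \cite{Yu} in combining Poisson summation with the divisor bound. If $F\geq 0$ majorizes the indicator function of the $r$-neighbourhood of $K$, this gives roughly
\[
S_K(Q,r)\ll Q^2\hat F(0)+Q\sum_{\xi\neq0}|\hat F(\xi)|.
\]
Yu's method corresponds to choosing for $F$ a smoothed indicator function of that neighbourhood. The second term then grows as $r$ decreases, and the estimate becomes useless at large exponents. We choose instead
\[
F(x)=\Big(\frac1N\sum_{n<N}g(p^nx)\Big)^{2k},
\]
where $g$ has mean zero and is at least $1$ near $K$, and $p^{-N}\approx r$. The $l^1$-norm of $\hat F$ is at most $e^{O(k)}$, \emph{whatever the value of $N$}. On the other hand, the mean of $F$ is at most $e^{O(k)}(k/N)^k$. When $N$ is a large multiple of $\log Q$, we can take $k$ to be a small multiple of $\log Q$. Both terms are then close to $Q$.

The ingredients are classical. Averaging a test function along a lacunary sequence comes from the theory of sets of uniqueness \cite{Salem}. The moment estimate is the Riesz product proof of Rudin's inequality \cite{Rudin}. Bounding a tail by a single moment of moderate order is the usual way of exploiting limited independence, as in \cite{SSS}. Theorem \ref{AllExp} does not use the new majorant. It comes from a sharpening of the local counting argument in \cite{Yu}, which about doubles the range of exponents for the sets in question.

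\subsection{Further comments}\label{Comments}
\subsubsection{The remaining factor}
Theorem \ref{Main}(2) shows that no argument which is insensitive to the shifts $\gamma_q$ can remove the factor $1/s$ from Corollary \ref{Cor}. This applies to every argument that uses only the absolute values of the Fourier coefficients of a majorant. To prove the conjecture at large exponents by counting, one would have to show that for most $q$ there is no reduced fraction $a/q$ at all within $q^{-\nu-1}$ of $K$. We have not been able to do this.

\subsubsection{The role of the $l^1$-dimension}
Theorem \ref{Main} makes no assumption on the Fourier $l^1$-dimension of any measure on $K$. This is why it applies to the middle-third Cantor set, which is out of reach of the Fourier method in \cite{Yu,CVY}.

\section{Structure of this paper}
Section \ref{Prelim} contains the two lemmas that convert counting into dimension. Section \ref{Fourier} gives the basic Fourier estimate. Theorem \ref{Counting} is proved in Section \ref{Moment}, where we also show that the sets in Theorem \ref{Main} have a persistent gap. Section \ref{L1} is independent of Section \ref{Moment} and contains the counting estimates needed for Theorem \ref{AllExp}. Theorem \ref{Main}, Corollary \ref{Cor} and Theorem \ref{AllExp} are deduced in Section \ref{Dio}.

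\section{Preliminaries}\label{Prelim}
\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\hat F(\xi)=\int_\R F(x)e(-\xi x)\,dx$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ may depend on $K$ and on fixed exponents such as $v,t,\epsilon$. They never depend on $Q$, $N$, $k$, the shifts, or the words under consideration. The parameter $Q\geq 1$ need not be an integer. We refer to \cite{Fa} for Hausdorff dimension and the mass distribution principle.

\subsection{Upper bounds for the Hausdorff dimension}
\begin{lma}\label{Cover}
Let $v=\nu+1$ and suppose that $S_K(Q,Q^{-v})\ll Q^\sigma$. Then $\Haus K\cap W_\nu(\gamma)\leq\sigma/v$ for every sequence $\gamma$.
\end{lma}
\begin{proof}
For each $Q=2^j$, take the intervals of radius $Q^{-v}$ about those points $(a+\gamma_q)/q$, with $Q\leq q<2Q$, which lie within $Q^{-v}$ of $K$. There are $O(Q^\sigma)$ of them. Each point of $K\cap W_\nu(\gamma)$ lies in such an interval for infinitely many $j$. Finally, $\sum_j2^{j(\sigma-vt)}$ converges for $t>\sigma/v$.
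\end{proof}

\subsection{Lower bounds for the Hausdorff dimension}\label{Words}
Let $x\mapsto\rho x+t_a$, $a\in D$, be $m\geq2$ maps with a common ratio $\rho\in(0,1)$, which satisfy the open set condition. Let $\pi$ be the coding map from $D^{\mathbb N}$ onto the attractor. If $P$ is a probability measure on $D^N$ and $\omega$ is a word of length $|\omega|\leq N$, we write $P[\omega]$ for the mass of the set of words beginning with $\omega$. We say that $P$ is \emph{$(t,C)$-spread} if
\[
P[\omega]\leq C\rho^{t|\omega|}\qquad\text{whenever }0\leq|\omega|\leq N.
\]

\begin{lma}\label{Concat}
For $j\geq1$, let $P_j$ be a $(t,C)$-spread measure on $D^{N_j}$, and suppose that $N_j\to\infty$. Then the set
\[
\{\pi(w_1w_2\cdots):P_j[w_j]>0,\ w_j\in D^{N_j}\text{ for all }j\}
\]
has Hausdorff dimension at least $t$.
\end{lma}
\begin{proof}
The product of the $P_j$ gives each cylinder of length $n$ a mass of at most $C^{j(n)}\rho^{tn}$. Here $j(n)$ is the number of blocks that meet the first $n$ places, so $j(n)=o(n)$. By the open set condition, an interval of length $\rho^n$ meets the images of $O(1)$ cylinders of length $n$. The mass distribution principle therefore applies with every exponent smaller than $t$.
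\end{proof}

\section{Fourier analysis: the basic estimate}\label{Fourier}
We call a continuous function $F$ on $\R$ \emph{admissible} if both $F(x)$ and $\hat F(x)$ are $O_F((1+|x|)^{-2})$. For $0<\epsilon<1$, put
\[
\|F\|_{(\epsilon)}=\sum_{\xi\in\Z\setminus\{0\}}|\xi|^\epsilon|\hat F(\xi)|.
\]
The next lemma is the counting estimate of \cite{Yu}, written for a general test function.

\begin{lma}\label{Poisson}
Let $F$ be admissible and let $0<\epsilon<1$. Let $\mathcal Q$ be a set of integers in $[Q,2Q)$ and let $\gamma_q\in\R$. Then
\begin{equation}\label{Asymp}
\sum_{q\in\mathcal Q}\sum_{a\in\Z}F\left(\frac{a+\gamma_q}{q}\right)=\hat F(0)\sum_{q\in\mathcal Q}q+O(Q\|F\|_{(\epsilon)}).
\end{equation}
If moreover $F\geq0$, and $F(x)\geq1$ whenever $d(x,K)\leq r$, then
\begin{equation}\label{Upper}
S_K(Q,r)\ll Q^2\hat F(0)+Q\|F\|_{(\epsilon)}.
\end{equation}
The implied constants depend only on $\epsilon$.
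\end{lma}
\begin{proof}
By Poisson summation,
\[
\sum_{a\in\Z}F\left(\frac{a+\gamma_q}{q}\right)=q\sum_{h\in\Z}\hat F(qh)e(h\gamma_q).
\]
The terms with $h=0$ give the main term in \eqref{Asymp}. An integer $\xi\neq0$ has $O(|\xi|^\epsilon)$ representations as $qh$, and $q<2Q$. This gives the error term. For \eqref{Upper}, let $\mathcal Q$ consist of all integers in $[Q,2Q)$ and choose each $\gamma_q$ to attain the maximum in $N_K(q,r)$.
\end{proof}

\section{Persistent gaps and the moment method}\label{Moment}
\subsection{Self-similar sets with a persistent gap}
The following argument goes back to Salem and Zygmund, see \cite{Salem}, and also \cite{VY} for unequal contraction ratios.

\begin{lma}\label{Pisot}
A self-similar set of Pisot type with Lebesgue measure zero has a persistent gap.
\end{lma}
\begin{proof}
Having a persistent gap is preserved by invertible affine maps, since we can change $\alpha$ and $y_n$. We may thus assume that $K$ is the attractor of the maps \eqref{PisotIFS} with all $t_i\in\Z[\theta]$. Let $d$ be the degree of $\theta$. Put $\alpha=(1,\theta,\dots,\theta^{d-1})$ and $y_n=0$.

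A point $x\in K$ has an expansion $x=\sum_{j\geq0}\pm\theta^{-n_j}t_{i_j}$, where $n_0=0$ and $n_{j+1}=n_j+k_{i_j}$. Given $n\geq0$, we separate the terms with $n_j\leq n$ and obtain $\theta^nx=z+y$, with
\[
z=\sum_{n_j\leq n}\pm\theta^{n-n_j}t_{i_j}\in\Z[\theta],\qquad y\in K'=\bigcup_{1\leq h\leq\max k_i}\pm\theta^{-h}K.
\]
Let $\iota$ run over the embeddings of $\Q(\theta)$ in $\mathbb C$ other than the identity. Since $|\iota(\theta)|<1$, the numbers $\iota(z)$ are bounded uniformly in $x$ and $n$. The traces of $z,\theta z,\dots,\theta^{d-1}z$ are integers. Hence
\[
z\alpha\equiv-\sum_\iota\iota(z)\iota(\alpha)\pmod{\Z^d}.
\]
The right hand side lies in a fixed compact subset $B$ of the space $V$ of real vectors in the complex span of the $\iota(\alpha)$. By the Vandermonde determinant, $\R^d=\R\alpha\oplus V$. As $K'$ is compact and null, so is $K'\alpha+B\subset\R^d$. The image of this set in $\T^d$ is compact and null, and contains all the points $\theta^nx\alpha$. We take $U$ to be its complement.
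\end{proof}

\subsection{Moments of lacunary sums}
\begin{lma}\label{Rudin}
Let $\lambda$ be a probability measure on $\R$ whose Fourier transform vanishes outside $[-1,1]$. Let $\theta\geq3$, $|\beta|\geq4$ and $\phi_0,\dots,\phi_{N-1}\in\R$. Put
\[
T(x)=\sum_{n=0}^{N-1}\cos(2\pi\beta\theta^nx+\phi_n).
\]
Then $\|T\|_{L^{2k}(\lambda)}\leq\sqrt{kN}$ for every integer $k\geq3$.
\end{lma}
\begin{proof}
By convexity, $e^{ty}\leq\cosh t+y\sinh t$ for $|y|\leq1$ and $t\in\R$. Hence
\[
\int e^{tT}d\lambda\leq\int\prod_{n=0}^{N-1}\big(\cosh t+\cos(2\pi\beta\theta^nx+\phi_n)\sinh t\big)\,d\lambda(x).
\]
We expand the product into exponentials. Apart from $(\cosh t)^N$, each term has a frequency $\beta\sum_n\delta_n\theta^n$, where the $\delta_n\in\{0,\pm1\}$ are not all zero. Since $\theta\geq3$, this frequency has absolute value at least $|\beta|/2>1$. Such a term has integral zero. Therefore
\[
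\int e^{tT}d\lambda\leq(\cosh t)^N\leq e^{Nt^2/2}.
\]
For $t>0$ and $y\in\R$ we have $y^{2k}\leq(2k/(et))^{2k}(e^{ty}+e^{-ty})$. With $t=\sqrt{2k/N}$, this gives
\[
\int T^{2k}d\lambda\leq2\left(\frac{2kN}{e}\right)^k\leq(kN)^k,
\]
because $2(2/e)^k\leq1$ for $k\geq3$.
\end{proof}

\subsection{Proof of Theorem \ref{Counting}}
Let $\theta,\alpha,U,y_n$ be as in Definition \ref{Gap}. By restricting $n$ to the multiples of a fixed integer, we may assume that $\theta\geq3$.

\subsubsection*{Step 1: A test function}
Take a continuous function $\varphi$ on $\T^d$ which vanishes outside $U$ and has integral $1$. Then $2(1-\varphi)$ has mean zero and equals $2$ outside $U$. A suitable Fej\'er mean of it is a real trigonometric polynomial $g$ with mean zero and $g>1$ outside $U$. Write
\[
g(y)=\sum_{j\in J}a_j\cos(2\pi j\cdot y+\phi_j),\qquad A=\sum_{j\in J}a_j,
\]
where $J\subset\Z^d\setminus\{0\}$ is finite and $a_j>0$. Note that $A>1$.

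For a missing digits set we make a specific choice. Take $d=1$, $\alpha=1$, $\theta=p$, $y_n=0$ and $U=(b/p,(b+1)/p)$, where $b$ is a missing digit. Let $\varphi$ be the tent function over $U$ with height $2p$. When $\varphi$ is expanded about the centre of $U$, its Fourier coefficients are non-negative. Thus their absolute values sum to $2p$, and those of $1-\varphi$ sum to $2p-1$. We let $g$ be a long enough symmetric partial sum of the Fourier series of $(1+\frac1{4p})(1-\varphi)$. Then $g>1$ outside $U$ and
\begin{equation}\label{A2p}
A<2p.
\end{equation}

We fix three more objects.
\begin{itemize}
\item By compactness, there is a $\delta\in(0,1)$ such that $g(y+t\alpha)\geq1$ whenever $y\notin U$ and $|t|\leq\delta$.
\item The numbers $j\cdot\alpha$, $j\in J$, are non-zero. We choose $n_0\geq 0$ such that $\theta^{n_0}|j\cdot\alpha|\geq4$ for all $j\in J$.
\item We choose a Schwartz function $\psi\geq0$ such that $\hat\psi$ is supported in $[-1,1]$ and $\psi\geq1$ on the $1$-neighbourhood of $K$.
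\end{itemize}

\subsubsection*{Step 2: The majorant}
Fix $v>\theta$ and let $Q$ be large. Put
\[
N=\left\lfloor\frac{\log(\delta Q^v)}{\log\theta}\right\rfloor-n_0,\qquad k=\left\lceil\frac{\log Q}{\log v}\right\rceil,
\]
and
\[
G(x)=\frac1N\sum_{n=n_0}^{n_0+N-1}g(\theta^nx\alpha+y_n),\qquad F=\psi\, G^{2k}.
\]
Then $F$ is a non-negative Schwartz function. Suppose that $|x-x'|\leq Q^{-v}$ for some $x'\in K$. For each $n$ in the sum, we have $\theta^n|x-x'|\leq\delta$ and $\theta^nx'\alpha+y_n\notin U$. So each summand is at least $1$, and $F(x)\geq1$. Hence \eqref{Upper} applies with $r=Q^{-v}$.

\subsubsection*{Step 3: The zero frequency}
Let $d\lambda=\psi\,dx/\hat\psi(0)$. We have $NG=\sum_{j\in J}a_jT_j$, where $T_j$ is a sum as in Lemma \ref{Rudin} with $\beta=\theta^{n_0}j\cdot\alpha$. By that lemma and Minkowski's inequality,
\[
\hat F(0)=\hat\psi(0)\int G^{2k}d\lambda\leq\hat\psi(0)A^{2k}(k/N)^k.
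\]
As $Q\to\infty$, the ratio $k/N$ tends to $\log\theta/(v\log v)$, which is less than $1/v$. For large $Q$ we therefore have $(k/N)^k\leq v^{-k}\leq Q^{-1}$, and
\begin{equation}\label{Zero}
\hat F(0)\ll A^{2k}Q^{-1}.
\end{equation}

\subsubsection*{Step 4: The non-zero frequencies}
The function $G$ is a finite linear combination of exponentials. Its frequencies are $O(Q^v)$, and the absolute values of its coefficients sum to at most $A$. Hence
\[
G(x)^{2k}=\sum_\zeta c_\zeta e(\zeta x),\qquad\sum_\zeta|c_\zeta|\leq A^{2k},\qquad|\zeta|\ll kQ^v.
\]
It follows that $\hat F(\xi)=\sum_\zeta c_\zeta\hat\psi(\xi-\zeta)$. For each $\zeta$, at most three integers $\xi$ satisfy $\hat\psi(\xi-\zeta)\neq0$. Thus, for $0<\epsilon<1$,
\begin{equation}\label{Nonzero}
\|F\|_{(\epsilon)}\ll A^{2k}(kQ^v)^\epsilon.
\end{equation}

We have $A^{2k}\leq A^2Q^{2\log A/\log v}$. Now \eqref{Upper}, \eqref{Zero} and \eqref{Nonzero} give
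\[
S_K(Q,Q^{-v})\ll Q^{1+2\log A/\log v+(v+1)\epsilon}.
\]
Since $\epsilon$ is arbitrary, the theorem holds with $v_0=\theta$ and any $C>2\log A$. For missing digits sets, \eqref{A2p} allows the choice $C=2\log(2p)$. \qed

\section{Local counting and the $l^1$ method}\label{L1}
In this section, $K=K_{p,D}$ is a missing digits set, $s=\Haus K$ and $m=\#D=p^s$. Define a function $f$ and a number $u$ by
\[
f(x)=\frac1m\Big|\sum_{a\in D}e(ax)\Big|,\qquad p^u=\max_{x\in\R}\sum_{i=0}^{p-1}f\Big(x+\frac ip\Big).
\]
We have $f\leq1$ and $\sum_if(x+i/p)^2=p/m$. Hence $u\geq1-s>0$. The number $1-u$ is a standard lower bound for the $l^1$-dimension of the natural measure on $K$, compare \cite{Maynard,CVY}.

\subsection{Fourier coefficients of branches}
For a word $w\in D^n$, put $x_w=\sum_{j\leq n}w_jp^{-j}$. Fix $N\geq1$ and let $\Delta(x)=\max\{0,1-p^N|x|\}$. For a word $\omega$ of length $l\leq N$, define
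\[
F_\omega(x)=\sum_{\substack{w\in D^N\\ w\text{ begins with }\omega}}\Delta(x-x_w).
\]
This function is admissible. The translates of $\Delta$ by $p^{-N}\Z$ sum to $1$, so $0\leq F_\omega\leq1$. We write $\varnothing$ for the empty word.

\begin{lma}\label{Branch}
For $0<\epsilon<1$ and $|\omega|=l\leq N$, we have
\[
\hat F_\omega(0)=p^{-(1-s)N-sl},\qquad\|F_\omega\|_{(\epsilon)}\ll p^{\epsilon N+(u+s-1)(N-l)}.
\]
\end{lma}
\begin{proof}
We have
\[
|\hat F_\omega(\xi)|=m^{N-l}\hat\Delta(\xi)\Pi(\xi),\qquad\text{where }\Pi(\xi)=\prod_{j=l+1}^Nf(\xi/p^j).
\]
Since $\hat\Delta(0)=p^{-N}$, the first claim follows.

The function $\Pi$ has period $p^N$. We sum it over $0\leq\xi<p^N$, starting with the highest base $p$ digit of $\xi$. That digit affects only the factor with $j=N$, and the sum of this factor is at most $p^u$. Repeating the argument for $j=N-1,\dots,l+1$ gives
\[
\sum_{0\leq\xi<p^N}\Pi(\xi)\leq p^{l+u(N-l)}.
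\]
For $h\in\Z$ and $hp^N\leq\xi<(h+1)p^N$, we have
\[
|\xi|^\epsilon\hat\Delta(\xi)\ll p^{(\epsilon-1)N}(1+|h|)^{\epsilon-2}.
\]
The second claim follows by summing over $h$.
\end{proof}

\subsection{Global counting}
\begin{lma}\label{Global}
If $0<v<1/u$, then $S_K(Q,Q^{-v})\ll Q^{2-(1-s)v}$.
\end{lma}
\begin{proof}
Let $Q$ be large and choose $N$ with $p^N\leq Q^v<p^{N+1}$. A point within $Q^{-v}$ of $K$ lies in $[x_w-p^{-N},x_w+2p^{-N}]$ for some $w\in D^N$. At such a point $x$, the function $\sum_{i=-1}^2F_\varnothing(x-ip^{-N})$ is at least $1$. By \eqref{Upper} and Lemma \ref{Branch},
\[
S_K(Q,Q^{-v})\ll Q^{2-(1-s)v}+Q^{1+(u+s-1+\epsilon)v}.
\]
Since $uv<1$, the first term dominates when $\epsilon$ is small.
\end{proof}

\subsection{Rationals near $K$ are well spread}
Put
\[
v_1=\frac{2s-1}{su}.
\]
As $s<1$, we have $v_1<1/u$.

\begin{thm}\label{Spread}
Let $2\leq v<v_1$ and $0<t<2/v+s-1$. There is a constant $C$ such that the following holds for all large $N$, with $Q=p^{N/v}$. There is a $(t,C)$-spread probability measure $P$ on $D^N$ such that each $w\in D^N$ with $P[w]>0$ satisfies $|x_w-a/q|<p^{-N}$ for some integers $a$ and $q\in[Q,2Q)$.
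\end{thm}
\begin{proof}
Write $\sigma=2-(1-s)v$, so that $t<\sigma/v\leq s$. Let $\mathcal Q$ be the set of primes in $[Q,2Q)$. Define
\[
M(\omega)=\sum_{q\in\mathcal Q}\ \sum_{a\in\Z,\ q\nmid a}F_\omega(a/q),\qquad X=p^{-(1-s)N}\sum_{q\in\mathcal Q}q.
\]
By the prime number theorem, $X\asymp Q^\sigma/\log Q$. Let $\omega$ have length $l\leq N$, and define $\tau\in[0,v]$ by $p^l=Q^\tau$. We estimate $M(\omega)$ in two ways.

First, we use \eqref{Asymp} and Lemma \ref{Branch}. The omitted terms with $q\mid a$ contribute $O(Q)$ in total, since $F_\omega\leq1$ is supported in $[-1,1]$. As $u+s-1\geq0$, we obtain for each $\epsilon>0$ that
\begin{equation}\label{Loc1}
M(\omega)=Xp^{-sl}+O\big(Q^{1+(u+s-1)(v-\tau)+\epsilon}\big).
\end{equation}
For $\tau=0$, the exponent in the error term is $\sigma+uv-1+\epsilon$. Hence $M(\varnothing)\asymp X$ for large $N$. We define $P$ by
\[
P[\omega]=M(\omega)/M(\varnothing).
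\]
This is a probability measure on $D^N$, and the words in its support have the required property.

Second, the fractions occurring in $M(\omega)$ are reduced. They are therefore distinct and $(2Q)^{-2}$-separated. Choose $n$ with $p^n\leq Q^2<p^{n+1}$. Then $n\leq N$, because $v\geq 2$. The support of $F_\omega$ is covered by $m^{\max\{0,n-l\}}$ intervals of length $2p^{-n}$. Each of these contains $O(1)$ of our fractions. Thus
\begin{equation}\label{Loc2}
M(\omega)\ll Q^{s\max\{0,2-\tau\}}.
\end{equation}

Since $t<s$, the estimates \eqref{Loc1} and \eqref{Loc2} give
\[
p^{tl}P[\omega]\ll1+Q^{\min\{E_1(\tau),E_2(\tau)\}+2\epsilon},
\]
where
\begin{align*}
E_1(\tau)&=1+(u+s-1)(v-\tau)+t\tau-\sigma,\\
E_2(\tau)&=s\max\{0,2-\tau\}+t\tau-\sigma.
\end{align*}
Let $\tau_0=(1-s)v$. Then $0<\tau_0\leq uv<1$ and $t\tau_0<(1-s)\sigma$. We compute
\begin{align*}
E_1(0)&=uv-1<0,\\
E_1(\tau_0)&<1+(u+s-1)sv-s\sigma=suv-(2s-1)<0,\\
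E_2(\tau_0)&=s\sigma+t\tau_0-\sigma<0,\\
E_2(v)&=tv-\sigma<0.
\end{align*}
Both functions are convex. So $E_1$ is bounded above by a negative constant on $[0,\tau_0]$, and the same holds for $E_2$ on $[\tau_0,v]$. For small enough $\epsilon$, we conclude that $P[\omega]\ll p^{-tl}$, uniformly in $N$ and $\omega$.
\end{proof}

\subsection{Consecutive digits}
\begin{lma}\label{Interval}
If $D=\{0,\dots,m-1\}$, then
\[
1-s\leq u\leq1-s+\frac{\log(3+\log p)}{\log p}.
\]
\end{lma}
\begin{proof}
The lower bound was noted above. Summing a geometric series gives $f(x)\leq\min\{1,1/(2m\|x\|)\}$. The points $x+i/p$, $0\leq i<p$, are $1/p$-separated modulo one. Hence
\[
p^u\leq2+\frac pm\sum_{1\leq j\leq p/2}\frac1j\leq\frac pm(3+\log p).\qedhere
\]
\end{proof}

\section{Lattice counting and metric Diophantine approximation}\label{Dio}
\subsection{Approximation by eventually constant words}
Part (2) of the next lemma is due to Levesley, Salp and Velani \cite{LSV}. We include it because the same construction proves both parts.

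\begin{lma}\label{Lower}
Let $K$ be the attractor of a system as in Section \ref{Words}, and let $s=\log m/\log(1/\rho)$.

(1) There is a sequence $\gamma$ such that $\Haus K\cap W_\nu(\gamma)\geq\min\{s,1/(\nu+1)\}$ for all $\nu\geq1$.

(2) If $K$ is a missing digits set, then $\Haus K\cap W_\nu\geq s/(\nu+1)$ for all $\nu\geq1$.
\end{lma}
\begin{proof}
Put $v=\nu+1$ and fix a letter $b\in D$. For a finite word $\omega$, let $z_\omega=\pi(\omega bbb\cdots)$.

Let $\kappa>1$, and let $n_1<n_2<\cdots$ be integers to be chosen. Put $N_j=\lceil\kappa n_j\rceil$. Let $P_j$ be the uniform measure on the words in $D^{N_j}$ whose letters after the $n_j$th are all equal to $b$. For $|\omega|=l\leq N_j$, we have $\min\{l,n_j\}\geq l/\kappa-1$. Hence
\[
P_j[\omega]\leq m^{-\min\{l,n_j\}}\leq m\rho^{sl/\kappa}.
\]
Lemma \ref{Concat} gives a set $E\subset K$ with $\Haus E\geq s/\kappa$. Put $h_j=N_1+\dots+N_{j-1}$. For each $x\in E$ and each $j$, there is a word $\omega$ of length $h_j+n_j$ such that
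\begin{equation}\label{Close}
|x-z_\omega|\leq\rho^{\kappa n_j}\operatorname{diam}K.
\end{equation}

(1) The intervals $[m^n,2m^n)$, $n\geq1$, are disjoint. Match the integers $q\in[m^n,2m^n)$ bijectively with the words $\omega\in D^n$, and set $\gamma_q=qz_\omega$. For all other $q$, set $\gamma_q=0$. This sequence does not depend on $\nu$.

Now take $\kappa>\max\{1,sv\}$. The word in \eqref{Close} is matched with an integer $q\in[m^{h_j+n_j},2m^{h_j+n_j})$. We have $\rho^\kappa<m^{-v}$. So if $n_j$ is large enough in terms of $h_j$, then $|x-z_\omega|\leq q^{-v}$, and hence $\|qx-\gamma_q\|\leq q^{-\nu}$. Thus $E\subset W_\nu(\gamma)$. It remains to let $\kappa$ decrease to $\max\{1,sv\}$.

(2) Here $\rho=1/p$, and we take $\kappa>v$. For the word in \eqref{Close} and $q=(p-1)p^{h_j+n_j}$, the number $qz_\omega$ is an integer. If $n_j$ is large enough in terms of $h_j$, then again $|x-z_\omega|\leq q^{-v}$. Thus $E\subset W_\nu$, and we let $\kappa$ decrease to $v$.
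\end{proof}

\subsection{Large exponents}
\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) follows from Lemma \ref{Pisot}, Theorem \ref{Counting} with $v=\nu+1$, and Lemma \ref{Cover}.

We turn to part (2). Since $K$ has more than one point, two of its defining maps, say $f_1$ and $f_2$, have different fixed points. The maps $f_1^{2n}\circ f_2^{2n}$ and $f_2^{2n}\circ f_1^{2n}$ have the same positive ratio. For large $n$, they send the convex hull of $K$ to two disjoint subintervals of it. Their attractor is therefore a subset of $K$ with some dimension $s_0>0$, to which Lemma \ref{Lower}(1) applies. This gives the lower bound $1/(\nu+1)$ whenever $\nu+1\geq1/s_0$. Together with part (1), it gives the value of the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For $\nu\geq1/(1-s)$ we have $B_s(\nu)=s/(\nu+1)$. The two inequalities are then Lemma \ref{Lower}(2) and Theorem \ref{Main}(1).
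\end{proof}

\subsection{All exponents}
We first prove a statement for general digit sets.

\begin{thm}\label{General}
Let $K$ be a missing digits set with dimension $s>1/2$. Let $u$ and $v_1$ be as in Section \ref{L1}, and put $\sigma_1=2-(1-s)v_1$. Let $\nu\geq1$.

(1) If $\nu+1<v_1$, then $\Haus K\cap W_\nu=B_s(\nu)$.

(2) If $\nu+1\geq v_1$, then $(\nu+1)\Haus K\cap W_\nu$ and $(\nu+1)B_s(\nu)$ both lie in $[s,\sigma_1]$.
\end{thm}
\begin{proof}
Since $(1-s)v_1\leq uv_1<1$, we have $\sigma_1>1$. Also,
\[
(\nu+1)B_s(\nu)=\max\{2-(1-s)(\nu+1),\,s\}.
\]
In case (1) the maximum is its first term. In case (2) it lies in $[s,\sigma_1]$.

The quantity $S_K(Q,r)$ is non-decreasing in $r$. So Lemma \ref{Global} with $v=\min\{\nu+1,v_1\}$ and Lemma \ref{Cover} give
\[
(\nu+1)\Haus K\cap W_\nu\leq2-(1-s)\min\{\nu+1,v_1\}.
\]
This is the upper bound in (1). Together with Lemma \ref{Lower}(2), it also proves (2).

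It remains to prove the lower bound in (1). Take $v$ and $t$ with $\nu+1<v<v_1$ and $0<t<2/v+s-1$. Let $N_1<N_2<\cdots$ be large integers. Let $P_j$ be the measure on $D^{N_j}$ given by Theorem \ref{Spread}. Lemma \ref{Concat} gives a set $E\subset K$ with $\Haus E\geq t$.

Let $x=\pi(w_1w_2\cdots)\in E$. Put $h_j=N_1+\dots+N_{j-1}$ and $Q_j=p^{N_j/v}$. Modulo one, $p^{h_j}x$ is within $p^{-N_j}$ of $x_{w_j}$. It is therefore within $2p^{-N_j}$ of a fraction with denominator $q\in[Q_j,2Q_j)$. For $q'=p^{h_j}q$, we get
\[
\|q'x\|\leq4Q_j^{1-v}.
\]
Since $v-1>\nu$, this is at most $(2p^{h_j}Q_j)^{-\nu}\leq(q')^{-\nu}$, provided that $N_j$ is large enough in terms of $h_j$. With such a choice, $E\subset W_\nu$. Finally, we let $t$ increase to $2/v+s-1$ and then let $v$ decrease to $\nu+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AllExp}]
Fix $\epsilon$ and $\eta$, and let $p\to\infty$. Then $s\to1-\eta$, and $u\to\eta$ by Lemma \ref{Interval}. Hence
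\[
(1-s)v_1\to\frac{1-2\eta}{1-\eta},\qquad\sigma_1\to\frac1{1-\eta}.
\]
As $\eta\leq\epsilon/4<1/4$, we have
\[
\lim_{p\to\infty}(1-s)(v_1-1)=1-\frac{\eta}{1-\eta}-\eta\geq1-\frac73\eta>1-\epsilon.
\]
So for large $p$, every $\nu\leq(1-\epsilon)/(1-s)$ satisfies $\nu+1<v_1$. Part (1) now follows from Theorem \ref{General}(1).

By both parts of Theorem \ref{General}, for every $\nu\geq1$ we have
\[
\frac{s}{\sigma_1}\leq\frac{\Haus K\cap W_\nu}{B_s(\nu)}\leq\frac{\sigma_1}{s}.
\]
Here $s/\sigma_1\to(1-\eta)^2>1-\epsilon/2$, and $(1-\epsilon/2)^{-1}<1+\epsilon$. This proves part (2).
\end{proof}

\end{document}
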